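# Axiomatisability and Complexity of Bisimulation for Reversible Process Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communication keys make CCS reversible. Matching keyed transitions in both directions gives Forward-Reverse (FR) bisimilarity, which is Hereditary History Preserving (HHP) bisimilarity on standard processes. No complete axiomatisation of this equivalence is known for recursion-free CCS, and we prove that neither of the two classical methods can produce one. Expansion laws fail: every ground-complete set of sound equations, finite or not, contains laws with arbitrarily many parallel components. Auxiliary operators fail: no finite axiomatisation exists after adding any operators that lift bisimulations componentwise and leave fresh names alone, such as left merge and communication merge. Both results hold even if all equations between isomorphic processes are granted. Finally, we show that deciding the equivalence is EXPTIME-complete in the size of the processes, but takes only polynomial time in the number of their configurations.

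**Keywords:** Concurrency, Process algebras, Reversibility, Bisimulation, Equational logic, Complexity

## 1 Introduction

The Calculus of Communicating Systems (CCS [21]) owes much of its success to the fact that bisimilarity of finite processes can be established by calculation. There are two classical ways of obtaining a complete set of laws. Hennessy and Milner [17] use an axiom scheme, the expansion law, which eliminates the parallel composition of two components. Bergstra and Klop [6] add auxiliary operators and need only finitely many laws. This paper shows that both methods break down once processes can undo their actions.

Our setting is CCS with keys (CCSK [24]) and its FR bisimilarity. On standard processes this is HHP bisimilarity [3, 5], so the results also concern that much older equivalence. Sound laws are known [20], but Vallée and Lanese [27] record that a complete axiomatisation is still missing. We prove that a complete set of equations must have unbounded parallel width (Theorem 5.7). We also prove that a broad class of auxiliary operators cannot make it finite (Theorem 6.10).

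One may then ask for algorithms instead. Aubert, Phillips and Ulidowski [2] expressed History Preserving (HP) bisimilarity through keys, as Key-Preserving (KP) bisimilarity, and suggested that this might lead to efficient procedures. We decide both HP and HHP bisimilarity in time polynomial in the number of configurations (Theorem 7.1). For HHP bisimilarity an exponential cost in the size of the terms is unavoidable (Theorem 7.2).

Section 2 discusses earlier work, and Section 3 recalls the calculus. Section 4 introduces the processes that witness both negative results. Sections 5 and 6 treat axiom schemes and auxiliary operators, and Section 7 treats complexity. Proofs are in the appendices.

## 2 Background and Related Work

Moller [22] proved that strong bisimilarity has no finite axiomatisation over CCS alone. That obstruction disappears with the expansion law, or with the merges of Bergstra and Klop. Similar remedies exist for several non-interleaving equivalences: causal trees give an expansion law for HP bisimilarity [12], and one auxiliary operator suffices for split-2 bisimilarity [1].

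For HHP bisimilarity, Fröschle and Lasota [14] gave a complete axiomatisation and a polynomial algorithm for Basic Parallel Processes, which have neither synchronisation nor restriction. Lanese and Phillips [20] gave sound laws for CCSK. Bernardo, Esposito and Mezzina [8] studied expansion laws for a different, key-free, forward-reverse bisimilarity, by encoding processes into sequential ones with annotated prefixes.

On finite safe nets, HP bisimilarity is EXPTIME-complete [18] and HHP bisimilarity is undecidable [19]. For finite behaviours both are decidable by enumerating bijections between configurations, but there can be exponentially many such bijections in the number of configurations. Replacing them by counting information characterises HHP bisimilarity only under restrictions [9, 13]. Baldan and Crafa [4] characterised HHP bisimilarity using history-dependent automata.

Several of our tools have precedents. Cycles of prime length obstruct finite axiomatisations of iteration and recursion [11, 26]. Our processes have no recursion, and the cycles come from alternately undoing two concurrent actions, a device also used in [19]. Tracking variables by fresh actions is a standard technique in equational logic. Our algorithm represents bisimulations by permutation groups, as Murawski, Ramsay and Tzevelekos [23] do for register automata, and calls the canonisation algorithm of Schweitzer and Wiebking [25]. Our lower bound adapts parity constructions for pebble games [10, 16].

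To our knowledge, no non-axiomatisability theorem was known for HHP bisimilarity, and its complexity was open both for recursion-free CCS and for finite configuration structures.

## 3 CCSK and Keyed Systems

This section presents CCSK in a form that allows further operators to be added.

**Definition 3.1 (Labels, keys and terms).** Fix a denumerable set of *names* $a,b,\dots$. A *label* $\alpha$ is a name $a$, a co-name $\bar a$, or $\tau$. *Keys* are positive integers. *Terms* are given by
$$t ::= x \;\big|\; \mathbf 0 \;\big|\; \alpha.t \;\big|\; t+t \;\big|\; (t\mid t) \;\big|\; t\backslash a,$$
where $x$ ranges over variables. A closed term is a *(standard) process*. We omit trailing $\mathbf 0$s, and write $t\backslash M$ for restriction by a finite set of names.

**Definition 3.2 (Keyed system).** A *keyed system* has a set of states, a root $\circ$, and forward transitions $X\xrightarrow{\alpha[k]}Y$. Backward transitions are their inverses. Each state has a *record*, a finite partial map from keys to labels. We require that:

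1. the root has empty record, and every state is forward reachable from it;
2. if $X\xrightarrow{\alpha[k]}Y$, then $k$ is not a key of $X$, and the record of $Y$ extends that of $X$ by $k\mapsto\alpha$;
3. finitely many labels occur, and there is a bound on the number of *first steps* with any one key, where a first step is a state with exactly one key.

**Definition 3.3 (Operators).** The system $\mathbf 0$ has one state. For keyed systems $S$ and $T$:

- $\alpha.S$ has a new root, and a state $\alpha[k].X$ whenever $k$ is not a key of the state $X$ of $S$. The root moves to $\alpha[k].\circ$ by $\alpha[k]$, and $\alpha[k].X$ inherits the transitions of $X$ that do not use $k$.
- $S+T$ is the disjoint union with the roots identified.
- $S\mid T$ is the part of the following graph on pairs $(X,Y)$ that is forward reachable from $(\circ,\circ)$. One component may move alone, using a key absent from the other. Both may move with complementary labels and the same key $k$, producing $\tau[k]$.
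- $S\backslash a$ consists of the states whose records contain neither $a$ nor $\bar a$.

These are the rules of CCSK. Since reachable CCSK processes are forward reachable [24], each process denotes its usual CCSK transition system.

**Definition 3.4 (FR bisimulation [24]).** An *FR bisimulation* between $S$ and $T$ relates their roots, and matches every forward or backward transition from either of two related states by one with the same direction, label and key, leading to related states. We write $S\sim T$ if one exists, and $S\cong T$ if the systems are isomorphic.

Following paths from and to the root shows that every state has a partner, and that related states have equal records. We use these facts freely. FR bisimilarity is a congruence [24], as also follows from Proposition 6.3.

**Definition 3.5 (HP and HHP bisimulations [5, 15]).** A finite *stable configuration structure* is a finite family of finite sets of labelled events, called configurations. It contains $\emptyset$, every non-empty configuration has an event whose removal leaves a configuration, and configurations with a common upper bound are closed under union and intersection. Each configuration $X$ has a causal order $\le_X$, whose down-sets are the configurations contained in $X$.

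An *HP bisimulation* is a set of triples $(X,f,Y)$, with $f:X\to Y$ a label- and order-preserving bijection. It contains the empty triple, and every one-event extension of either configuration is matched by an extension of the other and of $f$. It is an *HHP bisimulation* if it is also closed under restricting $f$ to configurations contained in $X$.

**Remark 3.6.** Such a structure gives a keyed system with states $(X,\kappa)$, where $\kappa$ assigns distinct keys to the events of $X$. Two states with the same keys determine the bijection $\kappa'^{-1}\kappa$, and backward matching forces it to preserve down-sets. Hence FR and HHP bisimilarity agree on these systems. The operators above correspond to the usual ones on configuration structures, so the two equivalences agree on standard processes [3, 28].

**Definition 3.7 (Axiomatisations).** An equation $t=u$ is *sound* if $t\sigma\sim u\sigma$ for all closed substitutions $\sigma$. It is *structural* if always $t\sigma\cong u\sigma$. A set of equations is *ground-complete* if equational logic derives from it every $P=Q$ with $P\sim Q$.

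A derivation of a closed equation amounts to a chain of closed terms. Each step replaces $C[u\sigma]$ by $C[t\sigma]$, where $C$ is a one-hole context and $t=u$ or $u=t$ is an axiom. Structural equations include associativity, commutativity, and all valid instances of scope extrusion and renaming of restricted names.

Laws with keyed prefixes cannot help to equate standard processes. A reachable non-standard process has a backward transition, so it never appears in a chain that starts at a standard process.

## 4 Array Processes

All our counterexamples consist of components that each make a hidden choice and then jointly announce a function of those choices. Write $[q]=\{1,\dots,q\}$.

**Definition 4.1 (Array process).** An *array* is a map $A:[q]^n\to\Gamma$, with $n\ge2$ and $\Gamma$ a finite set of *colours*. A *line in direction $i$* is a map $[q]\to\Gamma$ obtained by fixing all coordinates except the $i$th. The array is *rich* if every line is onto $\Gamma$. Its process is
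$$P_A=\Big(\sum_{v_1}a_1.\sum_{v_2}d_{2,v_2}.\cdots\sum_{v_n}d_{n,v_n}.c_{A(v_1,\dots,v_n)}\;\Big|\;\sum_v a_2.\bar d_{2,v}\;\Big|\cdots\Big|\;\sum_v a_n.\bar d_{n,v}\Big)\backslash D.$$
Sums range over $[q]$, the names $a_i$, $c_\gamma$, $d_{i,v}$ are distinct, and $D$ consists of the $d_{i,v}$.

**Example 4.2.** The *parity array* on $[2]^n$ sends $v$ to $v_1+\dots+v_n \bmod 2$. For $q\ge3$, the *cyclic array* on $[q]^2$ gives $(i,j)$ colour $0$ if $i=j$, colour $1$ if $i\equiv j+1 \pmod q$, and colour $2$ otherwise. We write $\mathit{Cyc}_q$ for its process. All these arrays are rich.

The following is proved in Appendix A.

**Lemma 4.3 (Rich arrays are bisimilar).** *If $A$ and $B$ are rich arrays with the same dimension and the same colours, then $P_A\sim P_B$.*

To follow a derivation, we look for arrays inside arbitrary keyed systems.

**Definition 4.4 (Vertices and cells).** Fix $n$. An *$i$-vertex* is a state with record $\{i\mapsto a_i\}$. A *cell* is a state with record $\{i\mapsto a_i: i\in[n]\}$. The vertices *of* a cell are those from which it is forward reachable. A cell *has colour* $\gamma$ if some forward path from it contains the label $c_\gamma$.

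FR bisimulations relate $i$-vertices to $i$-vertices, and cells to cells with the same colours. The cells of $P_A$ are the tuples $v\in[q]^n$, and $v$ has the single colour $A(v)$.

## 5 Axiom Schemes of Bounded Width

The expansion law has infinitely many instances, but each has at most two components in parallel. This section shows that no such bound is possible for FR bisimilarity. Proofs are in Appendix B.

**Definition 5.1 (Width).** The *width* of a term is given by
$$\mathrm{wd}(\mathbf 0)=0,\qquad \mathrm{wd}(x)=\mathrm{wd}(\alpha.t)=1,\qquad \mathrm{wd}(t\backslash a)=\mathrm{wd}(t),$$
$$\mathrm{wd}(t+u)=\max(\mathrm{wd}(t),\mathrm{wd}(u)),\qquad \mathrm{wd}(t\mid u)=\mathrm{wd}(t)+\mathrm{wd}(u).$$
The width of an equation is the larger of the widths of its sides.

Bounding the width does not bound the number of summands or variables, the parallelism below a prefix, or the processes substituted for variables.

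**Definition 5.2 (Rigid array).** An array is *rigid* if any two lines with the same direction and different positions are different maps.

**Lemma 5.3.** *For every $n\ge2$ there is a rich and rigid array $A:[q]^n\to\{0,1\}$ with $q\ge3$.*

Fix such an $A$. In a process $Q\sim P_A$, call two cells *adjacent* if they have the same $i$-vertex for all but at most one $i$. A *block* is a connected component under adjacency.

**Lemma 5.4 (Blocks are products).** *In a process $Q\sim P_A$, every cell has one colour, has one $i$-vertex for each $i$, and is determined by these vertices. Every block is a product $V_1\times\dots\times V_n$ of sets of vertices.*

**Definition 5.5 (Inflation).** A block $V_1\times\dots\times V_n$ *inflates* $A$ if there are surjections $\pi_i:V_i\to[q]$ such that each cell $w$ has colour $A(\pi_1w_1,\dots,\pi_nw_n)$.

A law of width less than $n$ must preserve the identity of the vertices in at least one coordinate. By rigidity, that coordinate determines all the others. This gives the following invariant.

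**Proposition 5.6 (Narrow laws preserve inflation).** *Let $t=u$ be sound, with $\mathrm{wd}(t)<n$, and let $C[u\sigma]\sim P_A$. If $C[u\sigma]$ has a block inflating $A$, then so does $C[t\sigma]$.*

**Theorem 5.7 (No axiomatisation of bounded width).** *For every $n\ge2$ there are processes $P\sim Q$ of width $n$ such that $P=Q$ is not derivable from all sound equations of width less than $n$ together with all structural equations. Hence FR and HHP bisimilarity have no sound and ground-complete axiomatisation of bounded width over CCS, and in particular no finite one.*

**Remark 5.8.** Lanese and Phillips [20] revise FR bisimilarity by allowing the keys of $\tau$-actions to be renamed, and prove that the result is a congruence. Theorem 5.7 holds for it with the same proof. The bisimulation of Lemma 4.3 is invariant under renaming of keys, and Appendix B never inspects the key of a $\tau$-action.

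## 6 Auxiliary Operators

We now allow new operators. Some condition on them is to be expected, since every computable data type has a finite equational specification with hidden functions [7]. We impose two semantic conditions and no rule format. Proofs are in Appendix C.

### 6.1 Regular Operators

**Definition 6.1 (Marks).** Let $M$ be a finite set of names. A keyed system is *$M$-marked* if no co-name of a member of $M$ occurs in it, and no first step has its label in $M$. For a state $X$, let $\mathrm{mk}(X)$ be the set of $m\in M$ that label a forward transition from $X$. In particular, $\mathrm{mk}(\circ)=\emptyset$.

**Definition 6.2 (Regular operator).** Let $F$ be an $r$-ary operator on a class of keyed systems, respecting isomorphism. Suppose that there is a number $b_F\ge1$, and that each first step $X$ of each $F(S_1,\dots,S_r)$ is given a *proof label*
$$(j;X_1,\dots,X_r),\qquad j\in[b_F].$$
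Here $X_i$ is either the root of $S_i$ or a first step of $S_i$ with the same key as $X$. Different first steps with the same key have different proof labels. The operator is *regular* if the following properties hold.

> **Lifting.** Let $\mathcal R$ be an FR bisimulation between $S_i$ and $S_i'$. Then there is one between $F(\dots,S_i,\dots)$ and $F(\dots,S_i',\dots)$ such that the proof labels of related first steps are $\mathcal R$-related in argument $i$ and equal elsewhere.
>
> **Freshness.** There is a finite set of names such that, whenever $M$ avoids it and $S_1,\dots,S_r$ are $M$-marked:
>
> 1. $F(S_1,\dots,S_r)$ is $M$-marked;
> 2. $F(S_1,\dots,S_r)\backslash M\cong F(S_1\backslash M,\dots,S_r\backslash M)$;
> 3. a first step $X$ with proof label $(j;X_1,\dots,X_r)$ has $\mathrm{mk}(X)=\bigcup_i\mathrm{mk}(X_i)$.

A proof label records the rule that was applied and its premises. Lifting says that congruence can be proved in the usual way, by answering each rule with the same rule. Freshness says that $F$ does not interfere with names it does not mention.

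The *left merge* of $S$ and $T$ is obtained from $S\mid T$ by keeping, among the transitions from the root, only those made by $S$ alone, and taking the forward reachable part. The *communication merge* keeps only the synchronisations, and *Hennessy's merge* keeps both kinds.

**Proposition 6.3.** *The following are regular: the CCS operators, the three merges, relabelling and hiding of finitely many names, CSP parallel composition with a finite synchronisation set, and every keyed system taken as a constant.*

Soundness of an open equation depends on the systems over which its variables range. We need only that their first steps can be made recognisable.

**Definition 6.4 (Regular extension).** A *regular extension of CCS* is an isomorphism-closed class $\mathcal D$ of keyed systems, with a family of regular operators on $\mathcal D$ that includes those of CCS, satisfying the following property.

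> **Marking.** For all $S_1,\dots,S_r\in\mathcal D$ and every finite set of names, there are a finite $M$ avoiding that set and $M$-marked $S_1',\dots,S_r'\in\mathcal D$ with $S_i'\backslash M\cong S_i$. In each $S_i'$, a first step has at most two marks, and different first steps with the same key have different sets of marks.

Equations over the extension are *sound* or *structural* as in Definition 3.7, with variables ranging over $\mathcal D$.

**Proposition 6.5.** *Marking holds for each of these classes:*

1. *all keyed systems;*
2. *the keyed systems of finite stable configuration structures;*
3. *the systems denoted by closed terms of CCS, extended by any selection of the merges, relabelling and hiding.*

Thus the first two classes can be equipped with arbitrary regular operators. In the third, soundness is the usual soundness under closed substitutions.

### 6.2 Degrees and Potentials

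Auxiliary operators can destroy the product structure of Lemma 5.4, so a different invariant is needed.

**Definition 6.6 (Size and degree).** The *size* of a term is the number of its variable occurrences plus the sum of $b_F$ over its operator occurrences. The size of an equation is the larger of the sizes of its sides. An FR bisimulation has *degree less than $p$* if every first step, on either side, has fewer than $p$ partners.

**Proposition 6.7 (Small laws have small degree).** *In a regular extension, let $t=u$ be sound and of size at most $s\ge1$. For every closed context $C$ and closed substitution $\sigma$, there is an FR bisimulation between $C[t\sigma]$ and $C[u\sigma]$ of degree less than $(2s^2+s+2)^s$.*

**Definition 6.8 (Potential).** Take $n=2$ in Definition 4.4, and let $p$ be prime. A *$p$-potential* is a map $h$ from vertices to $\mathbb Z/p\mathbb Z$ such that
$$h(U)=h(V)+\gamma$$
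whenever $U$ is a $1$-vertex and $V$ a $2$-vertex of a cell that has colour $\gamma\in\{0,1\}$.

Potentials can be carried across a bisimulation by averaging over partners, provided that there are fewer than $p$ of them.

**Lemma 6.9 (Transfer).** *If $S$ has a $p$-potential and there is an FR bisimulation between $S$ and $T$ of degree less than $p$, then $T$ has a $p$-potential.*

**Theorem 6.10 (No finite axiomatisation with auxiliary operators).** *In a regular extension of CCS, let $E$ be a set of sound equations, each of which is structural or has size at most $s\ge1$. For every prime $p\ge(2s^2+s+2)^s$, we have $\mathit{Cyc}_p\sim\mathit{Cyc}_{p+1}$, but $E$ does not derive $\mathit{Cyc}_p=\mathit{Cyc}_{p+1}$.*

*Hence no finite set of sound equations of a regular extension derives all valid equations between CCS processes.*

The size bound also covers finitely many schemes whose only parameters are names or labels. The underivable equations involve just two sequential components, of prefix depth at most three.

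## 7 Complexity of HP and HHP Bisimilarity

Consider $m$ successive layers of two concurrent $a$-events. This structure has $3m+1$ configurations, but its largest configuration has $2^m$ automorphisms. Listing the triples of Definition 3.5 is therefore exponential even in the number of configurations.

However, at every stage of the usual refinement, the surviving bijections between two configurations form a coset. Moreover, a structure with $N$ configurations has no antichain of more than $\log_2N$ events within a configuration. These two observations give the next result. Proofs for this section are in Appendix D.

**Theorem 7.1 (Polynomial time in the state space).** *HP and HHP bisimilarity of finite stable configuration structures, given as lists of configurations, are decidable in polynomial time.*

There is no restriction on auto-concurrency or on the number of concurrent events. The configurations of a process are its CCSK states up to renaming of keys, so the theorem applies to KP and FR bisimilarity. For the latter, the cost of state explosion cannot be avoided.

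**Theorem 7.2 (Exponential time in the syntax).** *FR bisimilarity of recursion-free CCS processes is EXPTIME-complete. Hardness holds for processes in which no three events are pairwise concurrent.*

**Remark 7.3.** KP bisimilarity is in PSPACE, because its game only moves forwards and has linearly many rounds. Unless PSPACE equals EXPTIME, no game of polynomial length, with positions of polynomial size and moves checkable in polynomial time, characterises FR bisimilarity.

## 8 Conclusion

Backward transitions allow two concurrent choices to be revised in turn indefinitely. A finite process therefore contains cycles of arbitrary length, and a process with $n$ components contains relations that cannot be changed a few components at a time. The first fact defeats finite axiomatisations with regular auxiliary operators, and the second defeats expansion laws.

Our theorems do not exclude schemes of unbounded width, conditional rules, non-regular operators, or schemes of unbounded size combined with auxiliary operators. Finding a natural complete system of one of these kinds remains open.

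## A Section 4: Proof of Lemma 4.3

A complete run of an array process has $2n$ actions: $a_1,\dots,a_n$, the synchronisations $\tau_2,\dots,\tau_n$ of the first component with the others, and a final colour action $c$. Their causal order is generated by
$$a_1<\tau_2<\dots<\tau_n<c\qquad\text{and}\qquad a_i<\tau_i\quad(i\ge2).$$
A state consists of a down-set of these actions, distinct keys for its members, and a choice $v_i$ for each executed $a_i$. A forward transition adds an action, and a backward transition removes a maximal one.

Relate a state of $P_A$ to a state of $P_B$ if they have the same down-set with the same keys and, when all the $a_i$ are executed, their tuples of choices have the same colour. The only transition that needs care adds the last missing $a_i$. On the answering side, the other $n-1$ choices determine a line. By richness, some choice on that line has the required colour. ∎

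## B Section 5: Proofs

### B.1 Proof of Lemma 5.3

Choose the entries of $A$ independently and uniformly. There are $nq^{n-1}$ lines, each constant with probability $2^{1-q}$. There are fewer than $nq^{2n-2}$ pairs of lines with the same direction and different positions. Such lines are disjoint, so they are equal as maps with probability $2^{-q}$. For large $q$, these probabilities sum to less than $1$. ∎

### B.2 Proof of Lemma 5.4

View $Q$ as a syntax tree. An $i$-vertex is obtained by executing one unguarded occurrence of the prefix $a_i$ that is not under a restriction of $a_i$. We identify the vertex with that occurrence. The lowest common ancestor of two different unguarded prefixes, their *meet*, is a sum node or a parallel node. In the second case we call the prefixes *parallel*.

A cell has exactly $n$ executed prefixes. It is related to a cell of $P_A$, so it has one colour and each of its keys can be undone. Hence none of its executed prefixes guards another, and all are unguarded. They are pairwise parallel, since only one branch of a sum can be executed. Conversely, pairwise parallel vertices, one for each $i$, can be executed together. So cells are exactly the tuples of pairwise parallel vertices.

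No two $i$-vertices are parallel, because no forward path of $P_A$ contains $a_i$ twice.

Let $w$ be a cell and $i\ne j$. Let $N_{ij}$ be the meet of $w_i$ and $w_j$, say with $w_i$ in its left subtree. Suppose that replacing $w_i$ by $z$ gives another cell. If $z$ were in the right subtree of $N_{ij}$, it would be parallel to $w_i$. If $z$ were not below $N_{ij}$, its meet with $w_i$ would equal its meet with $w_j$, and again it would be parallel to $w_i$. So $z$ is in the left subtree.

The same argument applies to $w_j$. Let $V_i$ be the set of $i$-vertices of cells in the block of $w$. Induction along chains of adjacent cells gives:

> (†) For $i\ne j$ there is a parallel node $N_{ij}$ with all of $V_i$ in one subtree and all of $V_j$ in the other.

Every tuple in $V_1\times\dots\times V_n$ is therefore a cell. This product is connected under adjacency, so it is the block. ∎

### B.3 Proof of Proposition 5.6

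A vertex of $C[t\sigma]$ or $C[u\sigma]$ may be a copy of a prefix occurrence of $C$, or of some $\sigma(x)$. We then call that occurrence its *source*. The remaining vertices are prefixes of $t$ or $u$ and have no source.

**Step 1: a bisimulation that preserves sources.** In $C$, and in $\sigma(x)$ for each variable $x$ of the equation, replace every prefix occurrence $\alpha.Q$ by $\alpha.(Q+m)$. Use a different fresh name $m$ for each occurrence. Call the results $C^\sharp$ and $\sigma^\sharp$. Soundness and congruence give an FR bisimulation between $C^\sharp[u\sigma^\sharp]$ and $C^\sharp[t\sigma^\sharp]$.

The states whose records contain none of the new names form copies of $C[u\sigma]$ and $C[t\sigma]$. Let $\mathcal R$ be the restriction of the bisimulation to these states. It is again an FR bisimulation. In the marked terms, a vertex enables the new name of its source, if it has one, and no other new name. So vertices related by $\mathcal R$ have the same source, or both have none.

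**Step 2: matching the blocks.** Let $K'=\prod_iV_i'$ be a block of $C[u\sigma]$ that inflates $A$ through maps $\pi_i'$. Let $K=\prod_iV_i$ be a block of $C[t\sigma]$ containing a partner of some cell of $K'$. Put $\mathcal Z=\mathcal R\cap(K'\times K)$.

Undoing key $i$ and executing it again gives the following *exchange property*. If one cell of a pair in $\mathcal Z$ is changed in coordinate $i$, then the other can be changed in at most coordinate $i$ so that the new pair is in $\mathcal Z$.

It follows that every cell of $K'$ and of $K$ occurs in $\mathcal Z$. Undoing all keys except $i$ shows that $(w',w)\in\mathcal Z$ implies $w_i'\mathrel{\mathcal R}w_i$.

**Step 3: one coordinate is recognisable.** We claim that, for some $j$, the vertices in $V_j$ have pairwise different sources. This is clear if some $V_j$ lies entirely in $C$.

Otherwise, choose for every $i$ a vertex $w_i\in V_i$ inside $t\sigma$. By (†), these $n$ vertices are pairwise parallel. Call the unguarded prefixes and unguarded variable occurrences of $t$ its *leaves*. Each $w_i$ is a prefix leaf or lies in the process substituted at a variable leaf.

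By induction on $t$, at most $\mathrm{wd}(t)<n$ leaves are pairwise parallel. So two of the vertices, say $w_i$ and $w_j$, lie in the same copy of some $\sigma(x)$. Their meet $N_{ij}$ lies in that copy, and by (†) so does all of $V_j$. This proves the claim.

By Steps 1 and 2, each $z\in V_j'$ is now related to exactly one vertex $g(z)\in V_j$, and $g$ is onto.

**Step 4: rigidity determines the rest.** Write $w_-$ for a tuple with coordinate $j$ omitted, and display coordinate $j$ first. If $(w',w)\in\mathcal Z$, exchange in coordinate $j$ gives
$$\mathrm{colour}\big(g(z),w_-\big)=A\big(\pi_j'z,\ \pi'(w'_-)\big)\qquad\text{for all }z\in V_j'.\tag{1}$$
Since $\pi_j'$ is onto, $w_-$ determines, as a map, the line of $A$ in direction $j$ at position $\pi'(w'_-)$. By rigidity it determines that position. We thus obtain a well-defined map $\varphi(w_-)=\pi'(w'_-)$ on $\prod_{i\ne j}V_i$. It is onto $[q]^{n-1}$, because every cell of $K'$ occurs in $\mathcal Z$.

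By exchange, changing coordinate $i$ of $w_-$ changes at most coordinate $i$ of $\varphi(w_-)$. Hence $\varphi$ is a product of surjections $\pi_i:V_i\to[q]$, for $i\neq j$.

Suppose that $g(z)=g(\tilde z)$. Then (1) gives $A(\pi_j'z,y)=A(\pi_j'\tilde z,y)$ for all $y\in[q]^{n-1}$. Rigidity in any direction other than $j$ forces $\pi_j'z=\pi_j'\tilde z$. So $\pi_j(g(z))=\pi_j'z$ defines a surjection $V_j\to[q]$. Equation (1) now says that $K$ inflates $A$. ∎

### B.4 Proof of Theorem 5.7

Take $A$ from Lemma 5.3, and let $B$ be the parity array of dimension $n$. Both processes have width $n$, and $P_A\sim P_B$ by Lemma 4.3.

The only block of $P_A$ inflates $A$. Every term in a derivation from $P_A$ is bisimilar to $P_A$. Having a block that inflates $A$ is preserved by steps of width less than $n$, by Proposition 5.6. It is preserved by structural steps because it is invariant under isomorphism.

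The only block of $P_B$ has two vertices in each coordinate. As $q\ge3$, it does not inflate $A$. So no derivation reaches $P_B$. ∎

## C Section 6: Proofs

### C.1 Proof of Proposition 6.3

Relabelling and hiding change the labels of transitions and records. CSP composition is defined on pairs like $\mid$, except that labels in the synchronisation set are performed jointly with the same key, and all other labels alone.

For a constant, number the first steps that have each key. Lifting is vacuous, and Freshness holds whenever $M$ avoids the names of the constant.

For the other operators take $b_F=1$. The proof label of a first step lists the states of the arguments in that step. An argument that has not moved is at its root.

*Lifting.* For prefix, sum, restriction, relabelling and hiding, use $\mathcal R$ in the chosen argument and equality elsewhere. The side conditions are preserved because related states have equal records.

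For the parallel compositions and merges, first consider the graph on all pairs, with the appropriate root transitions removed. Relate $(X,Y)$ to $(X',Y)$ when $X\mathrel{\mathcal R}X'$. Transitions in both directions are matched, and the root is related only to the root. A pair is forward reachable exactly when it has a backward path to the root, and related pairs agree on this. So the relation restricts to an FR bisimulation between the reachable parts. The second argument is treated in the same way.

*Freshness.* Let $M$ avoid the names mentioned by the operator. No co-name of $M$ occurs, so an $M$-labelled transition of an argument is never synchronised, restricted, hidden or renamed. No $M$-labelled transition arises in any other way. In particular, a state has a label from $M$ in its record exactly when one of its components does. This gives conditions 1 and 2.

After a first step, an argument that has moved can perform each of its $M$-transitions, whose keys differ from the only key in use. An argument still at its root has none. This gives condition 3. ∎

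### C.2 Proof of Proposition 6.5

In each case we mark the given systems separately, using names fresh for all of them, and let $M$ be the set of all new names.

1. Let $b$ bound the number of first steps with any one key, and take fresh names $m_1,\dots,m_b$. From the $i$th first step with key $k$, add an $m_i[k']$-transition to a new state, for every $k'\ne k$.

2. For each configuration $\{e\}$, add an event $e^*$ with its own fresh label. The new configurations are the sets $X\cup\{e^*:e\in I\}$, where $X$ is an old configuration and $I$ is a set of such events $e$ belonging to $X$. This structure is stable, and the only mark enabled at $\{e\}$ is the label of $e^*$.

3. Replace each unguarded prefix $\alpha.Q$ by $\alpha.(Q+m)$, with its own fresh $m$. By Freshness and induction, the result is $M$-marked, and restricting $M$ gives back the original system. A visible first step has one mark, and a $\tau$-step has one or two. Different arguments of an operator use disjoint sets of marks. So the marks of a first step determine which arguments moved, and the marks of their steps. By induction, the marks and the key determine the first step. ∎

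### C.3 Proof of Proposition 6.7

Apply Marking to the systems $\sigma(x)$ for the variables of the equation. Choose $M$ to avoid the finite sets that Freshness provides for the operators in $t$ and $u$. Let $\sigma'$ be the marked assignment.

By Freshness and induction, $t\sigma'$ is $M$-marked, $(t\sigma')\backslash M\cong t\sigma$, and every first step of $t\sigma'$ has at most $2s$ marks. The same holds for $u$.

Fix a key $k$ and a set $B\subseteq M$ with $|B|\le2s$. For a subterm $v$ of $t$ or $u$, let $N(v)$ count the first steps of $v\sigma'$ that have key $k$ and all their marks in $B$. Put $L=2s^2+s+2$. We claim that
$$1+N(v)\le L^{\mathrm{size}(v)}.$$
For a variable, $N(v)$ is at most the number of subsets of $B$ with at most two elements, which is at most $L-1$. For $v=F(v_1,\dots,v_r)$, every non-root entry in the proof label of a counted step has key $k$ and marks in $B$. Therefore
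$$1+N(v)\le1+b_F\prod_i\big(1+N(v_i)\big)\le L^{b_F}\prod_iL^{\mathrm{size}(v_i)}.$$
This proves the claim.

By soundness there is an FR bisimulation between $t\sigma'$ and $u\sigma'$. Related first steps have the same key and the same marks, so its degree is less than $L^s$. Restricting it to the states without labels from $M$ gives such a bisimulation between $t\sigma$ and $u\sigma$.

Finally, apply Lifting along the path from the hole of $C$ to its top. This does not increase the degree: a first step is determined by its key and its proof label, and the only partner of a root is a root. ∎

### C.4 Proof of Lemma 6.9

Let $h$ be the potential and $\mathcal R$ the bisimulation. For a vertex $U'$ of $T$, put
$$H(U')=\{h(U):U\mathrel{\mathcal R}U'\}.$$
This set has between $1$ and $p-1$ elements.

Let $U'$ and $V'$ be a $1$-vertex and a $2$-vertex of a cell $Z'$ of colour $\gamma\in\{0,1\}$. Suppose that $U\mathrel{\mathcal R}U'$. Match the forward transition from $U'$ to $Z'$, and then the backward transition from $Z'$ to $V'$. This gives a cell of colour $\gamma$ in $S$, with vertices $U$ and $V$, such that $V\mathrel{\mathcal R}V'$. Hence $h(U)\in H(V')+\gamma$. Starting from a partner of $V'$ gives the opposite inclusion, so
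$$H(U')=H(V')+\gamma.$$

Since $p$ is prime, we can define
$$h'(U')=|H(U')|^{-1}\sum_{z\in H(U')}z\quad\text{in }\mathbb Z/p\mathbb Z.$$
Translating a set by $\gamma$ adds $\gamma$ to this average. So $h'$ is a $p$-potential. ∎

### C.5 Proof of Theorem 6.10

The two processes are bisimilar by Lemma 4.3. Write $U_j$ and $V_j$ for the vertices of $\mathit{Cyc}_q$, with indices modulo $q$. The conditions on a potential are $h(U_j)=h(V_j)$ and $h(U_{j+1})=h(V_j)+1$. They can be satisfied exactly when $p$ divides $q$. So $\mathit{Cyc}_p$ has a $p$-potential and $\mathit{Cyc}_{p+1}$ has none.

Every step of a derivation from $E$ is witnessed by an FR bisimulation of degree less than $p$. This is an isomorphism for a structural equation, and is given by Proposition 6.7 otherwise. By Lemma 6.9, every term derivably equal to $\mathit{Cyc}_p$ has a $p$-potential. ∎

## D Section 7: Proofs

### D.1 Proof of Theorem 7.1

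A *labelling coset* of a finite set $V$ is a set $\lambda\circ G$, where $\lambda:V\to[\,|V|\,]$ is a bijection and $G$ is a group of permutations of $V$, given by generators. A bijection $f:V\to V'$ sends a labelling coset $\Lambda$ to $\Lambda\circ f^{-1}$. An *object* over $V$ is built from elements and labelling cosets of $V$ by forming finite sets and tuples.

We use the canonisation algorithm for objects of Schweitzer and Wiebking [25], in the following form.

> Given two objects of total size $m$, over sets partitioned into numbered colour classes of size at most $k$, the set of colour-preserving isomorphisms between them can be computed in time $2^{O(k)}m^{O(1)}$. It is either empty or returned as a coset.

Consider the disjoint union of the two lists of configurations, and let $N$ be its length. A configuration has fewer than $N$ events. Colour each event of $X$ by its depth in $\le_X$. A colour class is an antichain, and its subsets generate different configurations. So every class has size at most $\log_2N$.

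**Refinement.** Let $R_0(X,Y)$ be the set of label- and order-preserving bijections. They preserve depth, so the cited algorithm computes $R_0$ in polynomial time.

A *move* from $X$ is a pair $\mu=(X,X')$ of configurations of the same structure. It is *idle* if $X'=X$, *forward* if $X'$ adds one event $e$, and *backward* if $X'$ removes one event $e$. Let $\nu=(Y,Y')$ be a move of the same kind, with event $e'$ if it is not idle. A bijection $f:X\to Y$ *induces* a bijection $X'\to Y'$ as follows:

- for idle moves, $f$ itself;
- for forward moves, $f\cup\{e\mapsto e'\}$;
- for backward moves, the restriction of $f$, provided that $f(e)=e'$.

Given a family $R\subseteq R_0$, let $R(\mu,\nu)$ consist of the bijections that induce a member of $R(X',Y')$. It is empty for moves of different kinds. Let $R^+(X,Y)$ consist of the $f\in R_0(X,Y)$ such that every move $\mu$ from $X$ has a move $\nu$ from $Y$ with $f\in R(\mu,\nu)$, and conversely.

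The operation $R\mapsto R^+$ is monotone, and idle moves ensure that $R^+\subseteq R$. Iterating from $R_0$ therefore yields the largest set of triples satisfying the HHP transfer conditions. The structures are HHP bisimilar exactly when it relates their empty configurations.

**Number of rounds.** The family $R_0$ contains the identities and is closed under inverses and composition. If $R$ has these properties, then so do the sets $R(\mu,\nu)$, and hence so does $R^+$. At each stage, non-emptiness of $R(X,Y)$ is thus an equivalence relation, and each non-empty $R(X,Y)$ is a coset of the group $R(X,X)$.

A strict refinement must split an equivalence class or replace one of these groups by a proper subgroup. The latter at least halves the order of that group. So there are at most $N+N\log_2(N!)$ rounds.

**Cost of a round.** Store each coset by one element and polynomially many generators. Each $R(\mu,\nu)$ is computable in polynomial time. For forward moves, use the Schreier–Sims algorithm to select the members of $R(X',Y')$ that send $e$ to $e'$, and restrict them to $X$. For backward moves, extend by $e\mapsto e'$.

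Partition the moves into classes according to non-emptiness of $R(\mu,\nu)$. In each class $c$, choose a representative $\mu_c$ and number the events of its source. For a move $\mu$ in $c$, the set $\Lambda(\mu)=R(\mu,\mu_c)$ is then a labelling coset of the source of $\mu$. Closure under inverses and composition gives
$$f\in R(\mu,\nu)\iff\mu,\nu\text{ are in the same class and }\Lambda(\mu)\circ f^{-1}=\Lambda(\nu).$$

Let $O(X)$ be the object that lists the labelled order of $X$ and, for each class $c$, the set
$$\{\Lambda(\mu):\mu\text{ is a move from }X\text{ in }c\}.$$
Then $R^+(X,Y)$ is exactly the set of isomorphisms from $O(X)$ to $O(Y)$. These objects have polynomial size, and their isomorphisms preserve depth. The cited algorithm, with $k\le\log_2N$, computes them in polynomial time.

For HP bisimilarity, omit the backward moves. ∎

### D.2 Proof of Theorem 7.2

**Membership.** Let $m$ bound the sizes of the two processes. A state has at most $m$ keys. Restrict both systems to the keys in $[m+1]$, which leaves exponentially many states, and decide ordinary bisimilarity with backward transitions as additional actions.

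An FR bisimulation restricts to such a bisimulation. Conversely, closing such a bisimulation under permutations of keys gives an FR bisimulation, since a spare key is always available.

**From computations to linear equations.** Fix a deterministic exponential-time Turing machine and an input. The usual computation tableau is described by Horn clauses. An atom states the content of a tape cell at a given time. Clauses with empty body describe the first row and the borders. Every other clause derives an atom from three distinct atoms of the preceding row. A goal atom $g_*$ in the last row occurs in no body, and is derivable exactly when the machine accepts.

For each atom $g$ take two variables $g^0,g^1$ over $\mathbb F_2$. For each clause with body $B$ and head $g$, and each $j\in\{0,1\}$, take the equation
$$g^j+\sum_{b\in B}(b^0+b^1)=0.$$
Add the equation $g_*^0=1$. Each equation has at most seven variables, all distinct.

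Variables and equations have binary addresses of some polynomial length $\ell$, which can be decoded in polynomial time. Unused addresses stand for unused variables and for the equation $0=0$.

Let $e$ be an equation $z_1+\dots+z_r=\beta$, and let $\varepsilon\in\{0,1\}$. For $y\in\mathbb F_2^7$, let $\mathrm{sol}_\varepsilon(e,y)\in\mathbb F_2^r$ agree with $y$ in its first $r-1$ coordinates and have sum $\varepsilon\beta$. It is the empty tuple if $r=0$. As $y$ varies, this gives every vector with sum $\varepsilon\beta$. For a variable $z$ and a bit $x$, put
$$\phi_\varepsilon(z,x,e,y)=\begin{cases}x+\mathrm{sol}_\varepsilon(e,y)_i&\text{if }z=z_i,\\0&\text{if }z\text{ does not occur in }e.\end{cases}$$
A NAND circuit computing $\phi$, with $\varepsilon$ as one of its inputs, can be constructed in polynomial time.

**The processes.** Call the input wires $\mathsf i$ (for $\varepsilon$), $\mathsf z_1,\dots,\mathsf z_\ell$, $\mathsf x$, $\mathsf e_1,\dots,\mathsf e_\ell$ and $\mathsf y_1,\dots,\mathsf y_7$. Each wire $\mathsf w$ has two names $\mathsf w^0,\mathsf w^1$. Let $\langle\mathsf w,s\rangle$ be a sequence of output prefixes on $\mathsf w^s$, one for each use of the wire.

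The process $Q_\varepsilon$ is the parallel composition of the following components, where $i\in[\ell]$ and sums range over bits.

- The left components are $\bar l_1$ and
$$l_i.\sum_sa_s.\big(\langle\mathsf z_i,s\rangle\mid\bar l_{i+1}\big),\qquad l_{\ell+1}.\sum_sa.\big(\langle\mathsf x,s\rangle\mid\bar l_{\ell+2}\big).$$
- The right components are $\bar r_1$ and
$$r_i.\sum_sb_s.\big(\langle\mathsf e_i,s\rangle\mid\bar r_{i+1}\big),\qquad r_{\ell+1}.\sum_{s_1,\dots,s_7}b.\big(\langle\mathsf y_1,s_1\rangle\mid\dots\mid\langle\mathsf y_7,s_7\rangle\mid\bar r_{\ell+2}\big).$$
- The starting components are $\langle\mathsf i,\varepsilon\rangle$ and $l_{\ell+2}.r_{\ell+2}.\bar t_1$.
- The $j$th gate in topological order, with inputs $\mathsf u,\mathsf v$ and output $\mathsf w$, contributes
$$t_j.\sum_s\mathsf u^s.\sum_{s'}\mathsf v^{s'}.\big(\langle\mathsf w,\mathrm{NAND}(s,s')\rangle\mid\bar t_{j+1}\big).$$
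- If there are $G$ gates and $\mathsf o$ is the output wire, the last component is $t_{G+1}.(\mathsf o^0.c_0+\mathsf o^1.c_1)$.

All names except $a,a_0,a_1,b,b_0,b_1,c_0,c_1$ are restricted. The process has polynomial size.

A run consists of three causal chains:

1. The *left chain* spells an address $z$ with the actions $a_0,a_1$, and then makes a hidden choice $x$ with the action $a$. Each visible action is preceded by a $\tau$, and one more $\tau$ ends the chain.
2. The *right chain* similarly spells an address $e$, and ends with the action $b$, which makes a hidden choice $y$.
3. The *evaluation chain* causally follows both. It consists of a fixed number of $\tau$-actions and then $c_{\phi_\varepsilon(z,x,e,y)}$.

A state is a keyed down-set of these chains together with the choices made so far. In particular, no three events are pairwise concurrent. We show that $Q_0\sim Q_1$ exactly when $g_*$ is not derivable.

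**If the goal is not derivable.** Put $\Delta(g^j)=\{0\}$ for derivable $g$, put $\Delta(g_*^0)=\{1\}$, and put $\Delta(z)=\mathbb F_2$ for all other variables. For an equation $e$, let $\Delta(e)$ be the set of its solutions in $\prod_i\Delta(z_i)$.

This set is non-empty and projects onto each $\Delta(z_i)$. That is clear for $0=0$ and for the goal equation. If the whole body of a clause is derivable, then so is its head, and the zero vector suffices. Otherwise the body has an underivable atom $b\ne g_*$. Both $b^0$ and $b^1$ are unconstrained, so after any one variable has been prescribed, one of them remains available to correct the sum.

Relate a state of $Q_0$ to a state of $Q_1$ if they have executed the same positions of the chains, with the same keys and labels, and satisfy the following conditions. Primes denote the choices in $Q_1$.

1. If $a$ has been executed, then $x+x'\in\Delta(z)$.
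2. If $b$ has been executed, then $\delta:=\mathrm{sol}_0(e,y)+\mathrm{sol}_1(e,y')\in\Delta(e)$.
3. If both have been executed and $z=z_i$, then $x+x'=\delta_i$.

Backward transitions only remove conditions. Address bits and $\tau$-actions are copied. Condition 3 ensures that the final actions agree.

To answer $a$, make $x+x'$ equal to $\delta_i$ if condition 3 applies, and to any member of $\Delta(z)$ otherwise. To answer $b$, choose $\delta\in\Delta(e)$, with $\delta_i=x+x'$ if condition 3 applies. This is possible by the projection property. Adding $\delta$ exchanges the vectors of sum $0$ with those of sum $\beta$, so the answering side has a choice that realises $\delta$. The relation is therefore an FR bisimulation.

**If the processes are bisimilar.** Let $\mathcal R$ be an FR bisimulation, and fix distinct keys for all positions of the chains. Let $L_\varepsilon(z,x)$ be the state of $Q_\varepsilon$ in which only the left chain has run, up to and including $a$. Let $R_\varepsilon(e,y)$ be the state in which only the right chain has run, up to and including $b$. This time define
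$$\Delta(z)=\{x+x':L_0(z,x)\mathrel{\mathcal R}L_1(z,x')\},$$
$$\Delta(e)=\{\mathrm{sol}_0(e,y)+\mathrm{sol}_1(e,y'):R_0(e,y)\mathrel{\mathcal R}R_1(e,y')\}.$$

Running one chain up to its hidden choice can only be answered by running the same chain with the same address, since each $\tau$ is needed to enable the next visible action. So these sets are non-empty. Every member of $\Delta(e)$ solves $e$.

Take related states $L_0(z_i,x)$ and $L_1(z_i,x')$, and run the right chain with address $e$. The resulting related states must lead to the same final action. Thus $x+x'$ is the $i$th coordinate of $\mathrm{sol}_0(e,y)+\mathrm{sol}_1(e,y')$. Undoing the left chain shows that this vector belongs to $\Delta(e)$. The symmetric argument starts from the right chain. Together they show that $\Delta(z_i)$ is exactly the $i$th projection of $\Delta(e)$.

Induction on Horn derivations now gives $\Delta(g^0)=\Delta(g^1)=\{0\}$ for every derivable atom $g$. The goal equation gives $\Delta(g_*^0)=\{1\}$. Hence $g_*$ is not derivable.

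So $Q_0\sim Q_1$ exactly when the machine rejects. Since EXPTIME is closed under complement, this proves hardness. ∎
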